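\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\begin{document}

\title[The Chern-Simons limit]{The Chern-Simons limit of the Maxwell-Chern-Simons-Higgs system in Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of the Maxwell-Chern-Simons-Higgs system converge to solutions of the Chern-Simons-Higgs system as $\kappa,e\to\infty$ with $\kappa/e^2$ fixed. The convergence holds in the energy norm on every bounded time interval, uniformly for data of bounded energy, which may be large and ill-prepared. The rate is $\kappa^{-1/6+}$, and the exponent $1/6$ is optimal. The proof extends the null condition of the Lorenz gauge to gauge fields of large mass.
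\end{abstract}
\maketitle

\section{Introduction and main results}
\noindent Lee, Lee and Min \cite{LLM} introduced the Maxwell-Chern-Simons-Higgs (MCSH) model on $\R^{1+2}$, with metric $\mathrm{diag}(1,-1,-1)$, through the Lagrangian
\begin{align*}
\mathcal L=&-\tfrac14F^{\mu\nu}F_{\mu\nu}+\tfrac\kappa4\epsilon^{\mu\nu\rho}F_{\mu\nu}A_\rho+D_\mu\phi\overline{D^\mu\phi}\\
&+\tfrac12\partial_\mu N\partial^\mu N-\tfrac12(e|\phi|^2+\kappa N-ev^2)^2-e^2N^2|\phi|^2 .
\end{align*}
The field $\phi$ is complex, $N$ and $A_\mu$ are real, $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, $D_\mu=\partial_\mu-ieA_\mu$ and $\epsilon^{012}=1$. The parameters are $e,\kappa>0$ and $v\in\R$. The model unifies two older ones. Formally it becomes the abelian Higgs model as $\kappa\to0$ (the Maxwell limit). It becomes the self-dual Chern-Simons-Higgs (CSH) model of \cite{HKP,JW} as $\kappa,e\to\infty$ with $k=\kappa/e^2$ fixed (the Chern-Simons limit). We justify the second limit for the Cauchy problem.

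Substitute $A_\mu/e$, $N/e$, $\sqrt k\phi$, $\sqrt kv$ for $A_\mu,N,\phi,v$. Then $D_\mu=\partial_\mu-iA_\mu$, and $\kappa$ is the only large parameter. Put
$$E_j=F_{0j},\quad B=F_{12},\quad J_\mu=2\im(\bar\phi D_\mu\phi),\quad \rho=|\phi|^2,\quad n=N+\rho-v^2 .$$
A vector without index is spatial, for example $J=(J_1,J_2)$. We write $J^\perp=(-J_2,J_1)$ and $\curl J=\nabla^\perp\cdot J$. The equations of motion are
\begin{gather}
\kappa^{-1}\dv E+B=J_0,\qquad \kappa^{-1}(\partial_tE-\nabla^\perp B)-E^\perp=J,\label{M1}\\
D_\mu D^\mu\phi+\kappa n\phi+N^2\phi=0,\qquad \kappa^{-1}\Box N+\kappa n+2N\rho=0 .\label{M2}
\end{gather}
They conserve the energy
$$\mathcal E=\int\Big(\frac{|E|^2+B^2+|\partial N|^2}{2\kappa}+\frac\kappa2n^2+\sum_\mu|D_\mu\phi|^2+N^2\rho\Big)dx,$$
where $\partial=(\partial_t,\nabla)$. The formal limit is the CSH system for a pair $(\psi,A^\infty_\mu)$:
\begin{equation}\label{CS}
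B^\infty=J_0^\infty,\qquad E^\infty=(J^\infty)^\perp,\qquad D^\infty_\mu D^{\infty\mu}\psi+U'(|\psi|^2)\psi=0,
\end{equation}
with $U(\rho)=\rho(v^2-\rho)^2$. It conserves $\int(\sum_\mu|D^\infty_\mu\psi|^2+U(|\psi|^2))\,dx$.

The initial conditions are
$$(\phi,D_0\phi,E,N,\partial_tN)(0)=(\phi_0,\phi_1,E_0,N_0,N_1),\qquad(\psi,D_0^\infty\psi)(0)=(\psi_0,\psi_1).$$
The Gauss laws then determine $B(0)$ and $B^\infty(0)$. For both systems we use the Lorenz gauge with the usual normalization
\begin{equation}\label{gauge}
\partial^\mu A_\mu=0,\qquad A_0(0)=0,\qquad A(0)=\nabla^\perp\Delta^{-1}B(0).
\end{equation}

For fixed $\kappa$, Chae and Chae \cite{CC} proved global existence for MCSH with data in $H^2\times H^1$. Yuan \cite{Y} proved it for data of $(\phi,A_\mu,N-v^2)$ in $H^s\times H^{s-1}$, $s\ge1$. Pecher \cite{P} used a null condition to lower the regularity of $\phi$ in the local theory to $s>\frac12$. For CSH, global existence is due to Chae and Choe \cite{CCh}, and at finite energy to Selberg and Tesfahun \cite{ST1} and Oh \cite{O}.

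We call the data \emph{regular} if $\phi_0,\phi_1,E_0,N_0-v^2,N_1,\psi_0,\psi_1\in C_0^\infty(\R^2)$. By these results regular data have global smooth solutions. (If the total charge is not zero, then $A(0)\notin L^2$. On a given time interval one adds a distant bump of opposite charge, and afterwards discards it by finite speed of propagation and a change of gauge.)

The Maxwell limit was established in \cite{CC,Y}. The Chern-Simons limit is singular, because the highest derivatives of $A_\mu$ and $N$ disappear from the equations. It has been proved for static vortices, see Chae and Kim \cite{CK} and Ricciardi and Tarantello \cite{RT}. We know of no earlier proof for the Cauchy problem, even for smooth data and short times. The constants in the local theories of \cite{Y,P} degenerate as $\kappa\to\infty$. A different singular limit of a gauge theory, the nonrelativistic one, was treated in the energy space in \cite{BMS,MN}.

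Our starting point is the key step of \cite{P}, which goes back to Klainerman-Machedon \cite{KM} and Selberg-Tesfahun \cite{ST}. There the potential is split by modified Riesz transforms, the Lorenz condition turns $A^\mu\partial_\mu\phi$ into null forms, and these are estimated by the product laws of \cite{AFS}. We apply this idea to the dual of $F/\kappa$, which is the self-dual field of mass $\kappa$ of Deser and Jackiw \cite{DJ}. It satisfies the Lorenz condition by the Bianchi identity. After a complex gauge transformation, $\partial_\mu N/\kappa$ enters in the same way. A new resonance appears, the decay of a heavy wave into two light ones, and it determines the rate.

We write $\jb\cdot=(1+|\cdot|^2)^{1/2}$ and $L^qL^r=L^q_tL^r_x$. The wave-Sobolev norm is
$$\|u\|_{X^{s,b}}=\|\jb\xi^s\jb{|\tau|-|\xi|}^b\widehat u(\tau,\xi)\|_{L^2},$$
and $X^{s,b}(I)$ is the space of restrictions to $I\times\R^2$. For dyadic $\nu\ge1$, $P_\nu$ is the smooth projection to $\jb\xi\sim\nu$.

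\begin{theorem}\label{T1}
Let $R,T,\eps>0$. There is a constant $C=C(R,T,\eps,v)$ with the following property. Let $\kappa\ge2$, and let regular data satisfy
$$\|\phi_0\|_{H^1}+\mathcal E^{1/2}+\|\psi_0\|_{H^1}+\|\psi_1\|_{L^2}\le R .$$
Then the solutions of \eqref{M1}, \eqref{M2} and of \eqref{CS} in the gauge \eqref{gauge} satisfy, for $|t|\le T$,
\begin{align*}
&\|\phi-\psi\|_{L^2}+\sum_\mu\|D_\mu\phi-D_\mu^\infty\psi\|_{L^2}+\sum_\mu\|A_\mu-A_\mu^\infty\|_{L^2+L^4}+\|N-v^2+|\psi|^2\|_{L^2}\\
&\qquad\le C\big(\|\phi_0-\psi_0\|_{H^1}+\|\phi_1-\psi_1\|_{L^2}+\kappa^{-\frac16+\eps}\big).
\end{align*}
\end{theorem}
The proof is given in Section 2.

\noindent{\bf Remark:} No compatibility of $E_0,N_0,N_1$ with \eqref{CS} is required beyond the energy bound. The fields $E,B,\partial N$ may have size $\kappa^{1/2}$ and carry a fixed part of the energy. Regularity of the data is used only qualitatively. By Fatou's lemma the estimate passes to finite energy solutions obtained as limits of regular ones.

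Section 3 shows that the exponent is optimal, and removes all conditions at spatial infinity.

\begin{theorem}\label{T2}
Let $v=1$, $T>0$ and $\gamma>\frac16$. For large $\kappa$ there are data as in Theorem \ref{T1}, with $R=1$ and $(\phi_0,\phi_1)=(\psi_0,\psi_1)$, such that
$$\kappa^\gamma\sup_{0\le t\le T}\Big(\|\phi-\psi\|_{L^2}+\sum_\mu\|D_\mu\phi-D^\infty_\mu\psi\|_{L^2}\Big)\to\infty\qquad(\kappa\to\infty).$$
\end{theorem}

\begin{Cor}\label{C1}
Let $(\psi,A_\mu^\infty)$ be any smooth solution of \eqref{CS} on $\R^{1+2}$. For each $\kappa\ge2$ let $(\phi,A_\mu,N)$ be a smooth solution of \eqref{M1}, \eqref{M2} such that
$$\phi=\psi,\qquad D_0\phi=D_0^\infty\psi,\qquad A=A^\infty-\kappa^{-1}E^\perp\qquad\text{at }t=0 .$$
Assume that the initial energy density is bounded in $L^1_{loc}$, uniformly in $\kappa$. Then
$$|\phi|-|\psi|,\qquad |D_\mu\phi|-|D_\mu^\infty\psi|,\qquad N-v^2+|\psi|^2$$
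are $O(\kappa^{-\frac16+\eps})$ in $L^\infty L^2$ on every compact set, for every $\eps>0$.
\end{Cor}
The condition on $A(0)$ makes the Gauss law hold for arbitrary $E(0)$. The corollary covers the topological boundary condition $|\psi|\to|v|$ with any number of vortices.

We use the following product law of d'Ancona, Foschi and Selberg \cite{AFS}, in the form given in \cite[Theorem 1.3]{P}.
\begin{theorem}\label{T3}
Put $\bar s=s_0+s_1+s_2$ and $\bar b=b_0+b_1+b_2$. Suppose that $\bar b>\frac12$ and $\bar s>\max(\frac34,\frac32-\bar b)$, and that for every permutation $(i,j,k)$ of $(0,1,2)$
\begin{gather*}
b_i+b_j>0,\qquad \bar s>1-b_i-b_j,\qquad \bar s>\tfrac12-b_i,\\
s_i+b_i+2s_j+2s_k>1,\qquad s_j+s_k\ge\max(0,-b_i).
\end{gather*}
Then $\|fg\|_{X^{-s_0,-b_0}}\lesssim\|f\|_{X^{s_1,b_1}}\|g\|_{X^{s_2,b_2}}$ on $\R^{1+2}$.
\end{theorem}

\section{Proof of Theorem \ref{T1}}
We treat $0\le t\le T$; negative times are handled in the same way. Let $\eps$ be small, and put
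$$\beta=\tfrac12-2\eps,\quad\beta'=\tfrac12-\eps,\quad b=\tfrac12+\tfrac\eps2,\quad K=\kappa^{25},\quad P=\sum_{\nu\le K}P_\nu .$$
Implicit constants may depend on $R,T,v,\eps$, but not on $\kappa$. The notation $f\la g$ means $f\lesssim\kappa^{C\eps}g$ with an absolute constant $C$. It suffices to prove the theorem with $C\eps$ in place of $\eps$.

\subsection*{Step 1: Reformulation}
Define the heavy fields
$$h_0=\kappa^{-1}B,\qquad h=-\kappa^{-1}E^\perp,\qquad V_\mu=\kappa^{-1}\partial_\mu N .$$
Energy conservation and the inequality $|\partial_\mu|\phi||\le|D_\mu\phi|$ give
\begin{equation}\label{en}
\|D_\mu\phi\|_{L^2}+\|\phi\|_{L^r}\lesssim1\ \ (2\le r<\infty),\qquad\|(h_\mu,V_\mu,n)\|_{L^2}\lesssim\kappa^{-\frac12}.
\end{equation}
In particular $J_\mu$ is bounded in $L^1\cap L^{3/2}$. The identity $\partial_tB=\curl E$ and \eqref{M1} become
\begin{equation}\label{h}
\partial_th_0=\dv h,\qquad\curl h=\kappa h_0-J_0,\qquad\partial_th-\nabla h_0=\kappa h^\perp-J^\perp .
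\end{equation}
The first of these is the Lorenz condition for $h_\mu$.

Let $a=\nabla^\perp\Delta^{-1}J_0$ and $a_0=\Delta^{-1}\curl J$. Since $\partial_tJ_0=\dv J$, we have $\curl a=J_0$ and $\partial_ta-\nabla a_0=J^\perp$. So $a_\mu+h_\mu$ has curvature $F$. Above frequency $K$ we use the Coulomb gauge instead. Set
\begin{gather*}
c_0=-\Delta^{-1}(1-P)\dv E=\kappa\Delta^{-1}(1-P)(B-J_0),\\
c=\nabla^\perp\Delta^{-1}(1-P)B-\nabla\Delta^{-1}P_1\dv h(0),\qquad\tilde a_\mu=Pa_\mu+c_\mu .
\end{gather*}
Then $\tilde a_\mu+Ph_\mu$ also has curvature $F$. The potential in the gauge \eqref{gauge} is
\begin{equation}\label{chi}
A_\mu=\tilde a_\mu+Ph_\mu+\partial_\mu\chi,\qquad\chi(0)=\chi_0:=-\Delta^{-1}(P-P_1)\dv h(0).
\end{equation}
Until the end of Step 6, $\phi$ and $D_\mu$ refer to the potential $\tilde a_\mu+Ph_\mu$, and $\psi$ is taken in Coulomb gauge.

Next we remove the large term $\kappa n\phi$ from \eqref{M2}. Put $\tilde D_\mu=\partial_\mu-i\tilde a_\mu$ and
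$$q=\kappa^{-1}P(N-v^2),\qquad u=e^{-q}\phi,\qquad p=\tilde D_0u,\qquad Z_\mu=P(h_\mu+iV_\mu).$$
Then
\begin{equation}\label{Du}
D_\mu\phi=e^q(\tilde D_\mu-iZ_\mu)u .
\end{equation}
Using $\kappa n=-\kappa^{-1}\Box N-2N\rho$ and $\partial^\mu h_\mu=0$ we find
\begin{equation}\label{u}
\tilde D_\mu\tilde D^\mu u=2iZ^\mu\tilde D_\mu u+Z^\mu Z_\mu u-(N^2-2N\rho)u-\big[(1-P)(\kappa n+2N\rho)\big]u .
\end{equation}
By \eqref{en} and the inequalities of Bernstein and Hardy-Littlewood-Sobolev, $\|a_\mu\|_{L^4}\lesssim1$ and
\begin{equation}\label{small}
\begin{split}
&\|(q,\chi_0,\dv\tilde a)\|_{L^\infty}+\|(Z_\mu,\nabla\chi_0)\|_{L^2\cap L^{2+\eps}}\\
&\qquad+\|c_0\|_{H^{3/2}}+\|c\|_{L^2\cap L^4}+\|\tilde a_\mu-a_\mu\|_{L^4}\la\kappa^{-\frac12}.
\end{split}
\end{equation}
With \eqref{Du} this gives
\begin{equation}\label{data}
\sup_{t\le T}\|(u,p)(t)\|_{H^1\times L^2}\lesssim1,\qquad\|(u,p)(0)-(\phi_0,\phi_1)\|_{H^1\times L^2}\la\kappa^{-\frac12}.
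\end{equation}

For an arbitrary pair $(u,p)$ define
\begin{gather*}
j_0=2\im(\bar up),\quad\alpha=\nabla^\perp\Delta^{-1}j_0,\quad j=2\im(\bar u\nabla u)-2\alpha|u|^2,\quad\alpha_0=\Delta^{-1}\curl j,\\
\mathcal N_1=i\alpha_0u,\qquad\mathcal N_2=i\alpha_0p-2i\alpha\cdot\nabla u-|\alpha|^2u+(1-U'(|u|^2))u .
\end{gather*}
Equation \eqref{u} becomes
\begin{equation}\label{sys}
\partial_tu-p=\mathcal N_1+f_1,\qquad\partial_tp+\jb\nabla^2u=\mathcal N_2+2iZ^\mu\partial_\mu u+Z^\mu Z_\mu u+f_2,
\end{equation}
where $f_1=i(\tilde a_0-\alpha_0)u$ and
\begin{align*}
f_2={}&i(\tilde a_0-\alpha_0)p-2i(\tilde a-\alpha)\cdot\nabla u+\big(2Z^\mu\tilde a_\mu-i\dv\tilde a-|\tilde a|^2+|\alpha|^2\big)u\\
&+\big(U'(|u|^2)-U'(\rho)-2n(v^2-2\rho)-n^2-(1-P)(\kappa n+2N\rho)\big)u .
\end{align*}
The pair $(\psi,\pi)$, $\pi=D_0^\infty\psi$, solves \eqref{sys} with right hand sides $\mathcal N_1,\mathcal N_2$ alone. Its potential is $\alpha^\infty_\mu:=\alpha_\mu[\psi,\pi]$. By energy conservation it is bounded in $H^1\times L^2$.

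\subsection*{Step 2: Spaces and basic estimates}
For $I=[t_0,t_1]\subset[0,T]$ with $|I|\le1$ let
$$\|(u,p)\|_{S}=\|(u,p)(t_0)\|_{H^1\times L^2}+\|1_I(\partial_tu-p)\|_{L^2H^1}+\|1_I(\partial_tp+\jb\nabla^2u)\|_{X^{0,b-1}} .$$
Solve the half-wave equations for $p\pm i\jb\nabla u$ with these truncated right hand sides, and multiply by a smooth time cutoff. The standard linear estimate shows that this extension of $(u,p)$ satisfies
\begin{equation}\label{ext}
\|u\|_{X^{1,b}}+\|p\|_{X^{0,b}}+\|\partial_tu-p\|_{L^2H^1}\lesssim\|(u,p)\|_S .
\end{equation}

Let $\Lambda$ denote both $(\kappa^2-\Delta)^{1/2}$ and its symbol. For a given sign put
$$M=\jb{\tau\mp\Lambda},\quad d=\jb{|\tau|-|\xi|},\quad d_*=\frac{\kappa^2}\Lambda,\quad g=\kappa^{-\beta}+\frac\kappa\Lambda d^{-\beta},\quad w=\frac gM .$$
The heavy fields are measured in the norm $\|z\|_{Y_\pm}=\|\widehat z/w\|_{L^2}$. Since $\Lambda-|\xi|\sim d_*\le\kappa$, we have $d\lesssim M+d_*$ and $d_*\lesssim d+M\lesssim dM$. Hence
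\begin{equation}\label{w}
w\lesssim\kappa^{-\beta}M^{\beta-1},\qquad wd^\beta\lesssim1 .
\end{equation}
As $1-\beta>\frac12$, it follows that $\|z\|_{L^\infty L^2}\lesssim\kappa^{-\beta}\|z\|_{Y_\pm}$.

If $(\partial_t\mp i\Lambda)z=G$ on $I$, then $z$ has an extension with
\begin{equation}\label{Ylin}
\|z\|_{Y_\pm}\lesssim\kappa^\beta\|z(t_0)\|_{L^2}+\|\widehat G/g\|_{L^2}.
\end{equation}
Indeed, on $|\tau\mp\Lambda|>1$ we divide $\widehat G$ by $i(\tau\mp\Lambda)$. By \eqref{w}, the rest of $z$ has data and source whose $L^2$ norms are at most $C\kappa^{-\beta}$ times the right side of \eqref{Ylin}. After a time cutoff, the same bound holds for its Fourier transform multiplied by $M$. Now use $g\ge\kappa^{-\beta}$.

The next lemma is the localized Strichartz estimate of Klainerman and Tataru \cite{KT}, with a constant independent of the mass.
\begin{lemma}\label{Str}
Let $\omega(\xi)$ be $\jb\xi$ or $\Lambda$, and let $b_1>\frac12$. If the spatial frequencies of $z$ lie in a square of side $\ell$ on which $\omega\le L$, then
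$$\|z\|_{L^4L^\infty}\lesssim\ell^{\frac12}L^{\frac14}\|\jb{\tau\mp\omega}^{b_1}\widehat z\|_{L^2}.$$
\end{lemma}
\begin{proof}
For $|\xi_1|\le|\xi_2|$ we have $\partial_{\xi_1}^2\omega\ge1/(2L)$, and symmetrically for $|\xi_2|\le|\xi_1|$. By van der Corput's lemma, the integral of $e^{i(x\cdot\xi\pm t\omega)}$ over the square is $O(\ell(L/|t|)^{1/2})$. The $TT^*$ argument gives the claim for free waves. Integration in $\tau\mp\omega$ gives it in general.
\end{proof}

Dyadic summation and \eqref{w} yield
\begin{equation}\label{Str1}
\|\kappa\Lambda^{-1}z\|_{L^4L^\infty}\la\kappa^{\frac14}\|z\|_{Y_\pm}.
\end{equation}
If $z$ has spatial frequencies $\lesssim K$, then Lemma \ref{Str} and Bernstein's inequality give
\begin{equation}\label{Str2}
\|z\|_{L^2L^\infty+L^4L^\infty}\la\|H\widehat z\|_{L^2},\qquad H=\min(\Lambda,\Lambda^{\frac34}d^{\frac12},\Lambda^{\frac34}M^{\frac12}).
\end{equation}
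Here one splits $\widehat z$ according to which entry is smallest. In the last two cases the relevant modulation is $\lesssim K^{1/2}$, so an extra small power of it is harmless. We also note that
\begin{equation}\label{H}
\Lambda^{-1}(\kappa^{-\beta}+d^{-\beta})H\lesssim\kappa^{-\beta}+\Lambda^{-\beta/2}\la\kappa^{-\frac14}.
\end{equation}

For frequencies $(\tau,\xi)$ and $(\lambda,\eta)$ put $d_1=\jb{|\lambda|-|\eta|}$ and $d_2=\jb{|\tau+\lambda|-|\xi+\eta|}$. The standard angle estimate (cf. \cite[Lemma 4.3]{ST}) reads
\begin{equation}\label{angle}
\frac{|\xi^\perp\cdot\eta|}{|\xi||\eta|}\lesssim\Big(\frac{d+d_1+d_2}{\min(\jb\xi,\jb\eta)}\Big)^{\frac12}.
\end{equation}
We shall use
\begin{equation}\label{prod}
\|uf\|_{X^{0,\beta}}\lesssim\|u\|_{X^{1,b}}\|f\|_{X^{0,\beta'}},\qquad\|\curl(\bar u\nabla u)\|_{L^2H^{\beta-1}}\lesssim\|u\|_{X^{1,b}}^2 .
\end{equation}
The first estimate is Theorem \ref{T3} with $(s_i)=(0,1,0)$ and $(b_i)=(-\beta,b,\beta')$. By \eqref{angle}, the second reduces to Theorem \ref{T3} with $(s_i)=(1-\beta,\frac12,0)$ and with $(b_i)$ equal to $(-\frac12,b,b)$, $(0,b-\frac12,b)$ or $(0,b,b-\frac12)$.

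\subsection*{Step 3: The Chern-Simons terms}
As in \cite{O}, Strichartz estimates suffice for these terms. Let
$$m(t)=\|(u,\nabla u,p)(t)\|_{L^2}+\sup_\nu\nu^{-\frac{49}{50}}\|P_\nu(u,\nabla u,p)(t)\|_{L^\infty}.$$
Then $\|P_\nu u\|_{L^\infty}\lesssim\nu^{-1/50}m$ and $\|u\|_{L^\infty}\lesssim m$. Interpolation of Lemma \ref{Str} with Bernstein's inequality gives $\|m\|_{L^{40}(I)}\lesssim\|(u,p)\|_S$.

At a fixed time, $\|j_0\|_{L^1\cap L^2}\lesssim m^2$ and
$$\|P_\nu j_0\|_{L^\infty}\lesssim\|u\|_{L^\infty}\sum_{\nu'\lesssim\nu}\|P_{\nu'}p\|_{L^\infty}+\nu\sum_{\nu'\gtrsim\nu}\|P_{\nu'}u\|_{L^\infty}\|p\|_{L^2}\lesssim\nu^{\frac{49}{50}}m^2 .$$
Since $\curl(f\nabla f')=-\curl(f'\nabla f)$, the inner derivative in $\curl(\bar u\nabla u)$ can always be put on the factor of lower frequency. This gives
$$\|P_\nu\curl(\bar u\nabla u)\|_{L^2}\lesssim\nu^{\frac{49}{50}}m^2 .$$
Also $\|\alpha|u|^2\|_{L^1\cap H^1}\lesssim m^4$. With $\|f\|_{\mathcal P}=\|\widehat f\|_{L^1}+\|f\|_{L^4}+\|\nabla f\|_{L^2}$ we conclude that
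\begin{equation}\label{al}
\|\alpha\|_{L^4\cap L^\infty}+\|\alpha_0\|_{\mathcal P}\lesssim m^2+m^4 .
\end{equation}
The same bound holds for $(1-P)\alpha_\mu$ with an extra factor $K^{-1/50}=\kappa^{-1/2}$. From \eqref{al} and $\|\alpha\|_{L^4}\lesssim m^2$ we obtain, on $I$,
\begin{equation}\label{N}
\|\mathcal N_1\|_{L^8H^1}+\|\mathcal N_2\|_{L^8L^2}\lesssim\|(u,p)\|_S+\|(u,p)\|_S^5 .
\end{equation}
All these estimates are multilinear, so they also hold for differences in the usual form.

By \eqref{Du},
$$\bar\phi D_\mu\phi=\bar u\tilde D_\mu u+r_\mu,\qquad r_\mu=(1-e^{-2q})\bar\phi D_\mu\phi-iZ_\mu|u|^2,$$
and $\|r_\mu\|_{L^1\cap L^2}\la\kappa^{-1/2}(1+m)^2$. Thus $J_0-j_0=2\im r_0$ and $J-j=2\im r-2(\tilde a-\alpha)|u|^2$. The operator $P\nabla\Delta^{-1}$ maps $L^1\cap L^2$ to $\mathcal P$ with norm $\la1$. Using \eqref{small}, first for the spatial components and then for the temporal one, we get
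\begin{equation}\label{aal}
\|Pa-\alpha\|_{L^4\cap L^\infty}+\|\tilde a_0-\alpha_0\|_{\mathcal P}\la\kappa^{-\frac12}(1+m)^6 .
\end{equation}

\subsection*{Step 4: The heavy fields}
Let $\mathcal R=\Lambda^{-1}\nabla$ be the modified Riesz transform of mass $\kappa$. We call $Z^\sharp_\mu$ \emph{polarized} if
\begin{equation}\label{pol}
Z_0^\sharp=z_++z_-,\qquad Z^\sharp=\sum_\pm\big(\mp i\mathcal Rz_\pm+\kappa\Lambda^{-1}\mathcal R^\perp z'_\pm+\kappa^2\Lambda^{-2}z''_\pm\big),
\end{equation}
where the scalars $z_\pm,z_\pm'$ and the vectors $z''_\pm$ have spatial frequencies $\lesssim K$. We write $\|Z^\sharp\|_Y$ for the sum of their $Y_\pm$ norms. Put $\Gamma=1+\|(u,p)\|_S$.

\begin{lemma}\label{heavy}
On $I$ we have $Z_\mu=Z_\mu^\sharp+Z_\mu^\flat$, where $Z_\mu^\sharp$ is polarized and
$$\|Z^\sharp\|_Y+\kappa^{\frac14}\|Z^\flat_\mu\|_{L^2L^\infty}+\kappa^{-\frac14}\|n\|_{L^4L^\infty}+\kappa^{\frac12}\|c\|_{L^4L^\infty}\la\Gamma^C .$$
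\end{lemma}
\begin{proof}
Put $y=\kappa^{-1}\Lambda(N-v^2)+\kappa\Lambda^{-1}\rho=\Lambda^{-1}(\kappa n-\dv V)$ and
\begin{gather*}
h_{0,\pm}=\tfrac12(h_0\mp i\Lambda^{-1}\dv h),\qquad V_{0,\pm}=\tfrac12(V_0\pm iy),\\
h_\pm=\tfrac12\big(h\mp i\Lambda^{-1}(\nabla h_0+\kappa h^\perp)\big).
\end{gather*}
These functions are $O(\kappa^{-1/2})$ in $L^2$ by \eqref{en}. From \eqref{h} and \eqref{M2},
\begin{align}
(\partial_t\mp i\Lambda)h_{0,\pm}&=\mp\tfrac i2\Lambda^{-1}(\kappa J_0+\curl J),\notag\\
(\partial_t\mp i\Lambda)h_\pm&=-\tfrac12J^\perp\mp\tfrac i2\Lambda^{-1}(\kappa J+\nabla^\perp J_0),\notag\\
(\partial_t\mp i\Lambda)V_{0,\pm}&=-N\rho\pm\tfrac i2\kappa\Lambda^{-1}\partial_t\rho .\label{V}
\end{align}

In the rest of this proof, bounded means $\la\Gamma^C$. Call $G$ \emph{slow} if $\|G\|_{L^\infty L^2}+\|\partial G\|_{L^2L^2}$ is bounded on $I$. As $\beta<\frac12$, the function $1_IG$ is then bounded in $H^\beta_tL^2_x\cap L^2H^1\subset X^{0,\beta}$. Considering $|\xi|\le\kappa$ and $|\xi|>\kappa$ separately, we see that $\|\widehat{1_IG}/g\|_{L^2}$ is bounded too. The function $(v^2-\rho)\rho$ is slow. So is $(Pa)|u|^2$, by \eqref{al}, \eqref{aal} and $\|\partial a\|_{L^2}\lesssim\sum_\mu\|J_\mu\|_{L^2}\lesssim m$.

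Up to errors which are bounded in $\kappa^{-1/2}L^2L^2$, we have
$$J_0=2\im(\bar up),\qquad J=2\im(\bar u\nabla u)-2(Pa)|u|^2,$$
$$\partial\rho=2\re\big(\bar u\,(p,\nabla u)\big),\qquad N\rho=(v^2-\rho)\rho .$$
By \eqref{prod}, $J_\mu$ and $\partial\rho$ are therefore bounded in $X^{0,\beta}+\kappa^{-\beta}L^2L^2$. Since $\Lambda^{-1}\le\kappa^{-\beta}\jb\xi^{\beta-1}$, the function $\Lambda^{-1}\curl J$ is bounded in $\kappa^{-\beta}L^2L^2$. Now \eqref{Ylin} shows that $h_{0,\pm}$, $V_{0,\pm}$ and $\kappa\Lambda^{-1}h_\pm$ are bounded in $Y_\pm$.

We split $h$ as in \cite{P}, using $\Lambda^2h=-\nabla\dv h-\nabla^\perp\curl h+\kappa^2h$. We have $\dv h=i\Lambda(h_{0,+}-h_{0,-})$, so \eqref{h} and the definition of $y$ give
\begin{align}
h&=-i\mathcal R(h_{0,+}-h_{0,-})-\kappa\Lambda^{-1}\mathcal R^\perp h_0+\kappa^2\Lambda^{-2}h+\Lambda^{-2}\nabla^\perp J_0,\label{hs}\\
V&=-i\mathcal R(V_{0,+}-V_{0,-})-\kappa\Lambda^{-2}\nabla\rho .\notag
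\end{align}
By \eqref{hs}, $h-\Lambda^{-2}\nabla^\perp J_0$ is bounded in $Y_++Y_-$. We obtain \eqref{pol} with
$$z_\pm=P(h_{0,\pm}+iV_{0,\pm}),\qquad z_\pm'=-Ph_{0,\pm},\qquad z''_++z''_-=P(h-\Lambda^{-2}\nabla^\perp J_0).$$
The remainder is
$$Z_0^\flat=0,\qquad Z^\flat=P\Lambda^{-2}\big((1+\kappa^2\Lambda^{-2})\nabla^\perp J_0-i\kappa\nabla\rho\big),$$
and it is estimated by \eqref{Str2} and \eqref{H}.

For $n=\kappa\Lambda^{-1}y+\rho-\kappa^2\Lambda^{-2}\rho$ we use \eqref{Str1} and the boundedness of $\kappa^2\Lambda^{-2}$ on $L^\infty$. Finally $B=\kappa h_0$, so Lemma \ref{Str} bounds the first term of $c$ in $L^4L^\infty$ by $\kappa K^{-1/4}\sum_\pm\|h_{0,\pm}\|_{Y_\pm}$. The second term of $c$ is $O(\kappa^{-1/2})$ in $L^\infty$.
\end{proof}

\subsection*{Step 5: The null form estimate}
We first treat the resonance. Write $[k,k']$ for the Minkowski product and $Q(k)=[k,k]$. Let $d\varsigma=d\xi/|\xi|$ be the invariant measure on the forward light cone. The proof below applies the Cauchy-Schwarz inequality twice, as in proofs of nonlinear Loomis-Whitney inequalities (cf. \cite{KS}). Those inequalities do not apply here, because at resonance the three normals are linearly dependent.

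\begin{lemma}\label{res}
Let $\theta\in\R^{1+2}$, and let $\Sigma$ be a measurable set of future timelike vectors. Suppose that for $k\in\Sigma$ the numbers $Q(k)$, $Q(k+\theta)$ and $[k,k+\theta]$ lie in $[\kappa^2/2,2\kappa^2]$, and that $Q(k+\theta)$ lies in a fixed interval of length $l$. Then
$$\|F_1\varsigma*F_2\varsigma\|_{L^2(\Sigma)}\lesssim\kappa^{-1}l^{\frac14}\|F_1\|_{L^2(\varsigma)}\|F_2\|_{L^2(\varsigma)} .$$
\end{lemma}
\begin{proof}
By scaling let $\kappa=1$, and assume $F_i\ge0$. The square of the left side is the integral of $F_1(k_1)F_2(k_2)F_1(k_3)F_2(k_4)$ against
$$1_\Sigma(k)\,\delta(k_1+k_2-k_3-k_4)\prod_{i=1}^4d\varsigma(k_i),\qquad k=k_1+k_2 .$$
Put $\Delta_1=\det(k_2,k_3,k+\theta)$ and $\Delta_2=\det(k_1,k_4,k+\theta)$.

Where $\min(|\Delta_1|,|\Delta_2|)\le l^{1/2}$, we bound the integrand by
$$F_1(k_1)^2F_2(k_2)^2+F_1(k_3)^2F_2(k_4)^2 .$$
By symmetry it suffices to treat the first term. Fix $k_1,k_2$ and pass to the rest frame of $k$. Then $k_i=\frac12Q(k)^{1/2}(1,\omega_i)$ with $\omega_i\in S^1$, $\omega_2=-\omega_1$ and $\omega_4=-\omega_3$. The remaining measure is comparable to arc length in $\omega_3$. Moreover $k+\theta=t'(1,x')$ with $t'\sim1$ and
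$$1-|x'|^2=Q(k)Q(k+\theta)/[k,k+\theta]^2\ge\tfrac1{16}.$$
So $|\Delta_1|$ is comparable to the distance from $\omega_3$ to the line through $\omega_2$ and $x'$. This line meets the circle at an angle bounded from below. Hence $\{\omega_3:|\Delta_1|\le l^{1/2}\}$ has measure $O(l^{1/2})$. The same holds for $\Delta_2$.

Elsewhere we bound the integrand by
$$F_1(k_1)^2F_2(k_4)^2+F_1(k_3)^2F_2(k_2)^2 .$$
For fixed $k_1,k_4$ the remaining integral is at most
$$4\int_{\Sigma\cap\{|\Delta_1|>l^{1/2}\}}\delta(Q(k-k_1))\,\delta(Q(k-k_4))\,dk .$$
The quadratic map $k\mapsto(Q(k-k_1),Q(k-k_4),Q(k+\theta))$ has Jacobian $8|\Delta_1|$. By B\'ezout's theorem each value has at most eight nondegenerate preimages. So the integral is $O(l/l^{1/2})$. For fixed $k_2,k_3$ we use $\Delta_2$ in the same way.
\end{proof}

\begin{prop}\label{null}
If $Z_\mu^\sharp$ is polarized, then
$$\|Z^{\sharp\mu}\partial_\mu\Phi\|_{X^{0,-\beta}}\la\kappa^{-\frac16}\|Z^\sharp\|_Y\|\partial\Phi\|_{X^{0,\beta}} .$$
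\end{prop}
\begin{proof}
By reflection it suffices to treat the sign $+$ in \eqref{pol}. By duality we have to show that
\begin{equation}\label{tri}
\int\sigma\,w\,G_0(\tau,\xi)\frac{G_1(\lambda,\eta)}{d_1^\beta}\frac{G_2(\tau+\lambda,\xi+\eta)}{d_2^\beta}\,d\tau\,d\xi\,d\lambda\,d\eta\la\kappa^{-\frac16}.
\end{equation}
Here $G_i\ge0$, $\|G_i\|_{L^2}=1$, $|\xi|\lesssim K$, and
$$\sigma=\frac{|\Lambda\lambda-\xi\cdot\eta|+\kappa\Lambda^{-1}|\xi^\perp\cdot\eta|}{\Lambda\,|(\lambda,\eta)|}+\frac{\kappa^2}{\Lambda^2}.$$

We claim that $\sigma\lesssim\sigma_1+\sigma_2+\sigma_3$, where
\begin{gather*}
\sigma_1=\min\Big(1,\frac{d_1+d_2}\Lambda+\frac{d+d_2}{\jb\eta}\Big),\qquad\sigma_2=\min\Big(1,\frac{M+d_*}\Lambda\Big),\\
\sigma_3=\frac\kappa\Lambda\min\Big(1,\frac{d_1}{\jb\eta}\Big)^{\frac12}.
\end{gather*}
As $\sigma\lesssim1$, we may assume $M+d_*\ll\Lambda$ and $|\eta|\ge1$. Then $\tau\sim|\xi|\sim\Lambda$. Replacing $\Lambda\lambda$ by $\tau\lambda$ costs $M/\Lambda$. The identity for the null form $Q_0$ \cite{KM1} gives
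\begin{align*}
2|\tau\lambda-\xi\cdot\eta|&=|Q(\tau+\lambda,\xi+\eta)-Q(\tau,\xi)-Q(\lambda,\eta)|\\
&\lesssim\Lambda(d+d_2)+|(\lambda,\eta)|(d_1+d_2),
\end{align*}
which leads to $\sigma_1$. For the term with $\xi^\perp\cdot\eta$ we use \eqref{angle}. The quotient $d_1/\jb\eta$ gives $\sigma_3$. To each other quotient $x$ we apply $\kappa\Lambda^{-1}x^{1/2}\le x+\kappa^2\Lambda^{-2}$. Since $\kappa^2\Lambda^{-2}=d_*/\Lambda$ and $d\lesssim M+d_*$, the claim follows.

Restrict $(\tau,\xi)$ to a set $\Omega$. The contributions of $\sigma_1,\sigma_2,\sigma_3$ to \eqref{tri} are then, respectively,
\begin{equation}\label{three}
\la\sup_\Omega wd^\beta,\qquad\la\sup_\Omega w\sigma_2H,\qquad\la\sup_\Omega w\kappa\Lambda^{-\frac12}.
\end{equation}
For the first bound put $\vartheta=1-7\eps$, and estimate $\sigma_1$ by the sum of the $\vartheta$-th powers of its four quotients. Apply Theorem \ref{T3}, with the indices $0,1,2$ referring to $G_2,G_0,G_1$. Take $(s_i)=(0,1,0)$ if the denominator is $\Lambda$, and $(s_i)=(0,7\eps,\vartheta)$ if it is $\jb\eta$. The factor whose modulation is in the numerator has $b_i=\beta-\vartheta$, and the other two have $b_i=\beta$. The loss is $K^{7\eps}$.

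The second bound follows from \eqref{Str2}, H\"older's inequality and the embedding $X^{0,\beta}\subset L^2L^2\cap L^4L^2$. For the third we use $\sigma_3\le\kappa\Lambda^{-1}(d_1/\jb\eta)^{1/2-5\eps}$ and Theorem \ref{T3} with $(s_i)=(0,\frac12+5\eps,\frac12-5\eps)$ and $(b_i)=(\beta,0,3\eps)$.

We distinguish four cases.

\emph{Case 1: $M\ge d_*/100$.} Here $d\lesssim M$, so $wd^\beta\lesssim\kappa^{-\beta}+\kappa/(\Lambda M)\lesssim\kappa^{-\beta}$. By \eqref{H}, $w\sigma_2H\lesssim gH/\Lambda\la\kappa^{-1/4}$. By \eqref{w}, $w\kappa\Lambda^{-1/2}\lesssim\kappa^{-\beta}(d_*/M)^{1/2}\lesssim\kappa^{-\beta}$.

\emph{Case 2: $M<d_*/100$ and $\Lambda\ge\kappa^{4/3}$.} Here $d\lesssim d_*\le\kappa^{2/3}$. By \eqref{w}, the three quantities in \eqref{three} are bounded by the suprema of
$$\kappa^{-\beta}d_*^\beta,\qquad\kappa^{2-\beta}\Lambda^{-\frac54},\qquad\kappa^{1-\beta}\Lambda^{-\frac12}.$$
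Each of them is at most $\kappa^{1/3-\beta}\la\kappa^{-1/6}$.

\emph{Case 3: $M<d_*/100\le\max(d_1,d_2)$ and $\Lambda<\kappa^{4/3}$.} Restrict to $\min(\Lambda,\jb\eta)\sim\ell$. There are $O(\log\kappa)$ dyadic values of $\ell$, and
$$\sigma\lesssim(\max(d_1,d_2)/\ell)^\beta .$$
Place the factor with the larger $d_i$ in $L^2L^2$, the other light factor in $L^4L^2$, and the heavy factor in $L^4L^\infty$. If $\Lambda\sim\ell$, the heavy factor has frequencies in one square of side $O(\ell)$. If $\jb\eta\sim\ell$, we divide the ranges of $\xi$ and $\xi+\eta$ into such squares and sum by Cauchy-Schwarz. Lemma \ref{Str} and \eqref{w} give the bound
$$\ell^{-\beta}\,\ell^{\frac12}\kappa^{\frac13}\,\kappa^{-\beta}\la\kappa^{-\frac16}.$$

\emph{Case 4: $M,d_1,d_2<d_*/100$ and $\Lambda<\kappa^{4/3}$.} According to the signs of $\lambda$ and $\tau+\lambda$, write
$$\lambda=\pm_1|\eta|+\lambda_1,\qquad\tau+\lambda=\pm_2|\xi+\eta|+\lambda_2,\qquad\jb{\lambda_i}=d_i\le\kappa .$$
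Since $\int_{-\kappa}^\kappa\jb s^{-2\beta}ds\la1$, it suffices to prove a uniform bound for fixed $\lambda_1,\lambda_2$, with the slices of $G_1,G_2$ normalized in $L^2(\R^2)$.

Consider the null vectors $k_1=-(\pm_1|\eta|,\eta)$ and $k_2=(\pm_2|\xi+\eta|,\xi+\eta)$. Put $k=k_1+k_2$ and $\theta=(\lambda_2-\lambda_1,0)$, so that $k+\theta=(\tau,\xi)$. The time components of $k$ and $k+\theta$ differ from $\Lambda$ by at most $3d_*/100$. Hence $Q(k)$, $Q(k+\theta)$ and $[k,k+\theta]$ lie in $[\kappa^2/2,2\kappa^2]$.

In particular $k$ is future timelike, so $k_1$ and $k_2$ lie on the forward cone. Thus $|\eta|+|\xi+\eta|\sim\Lambda$. Also $\kappa^2\lesssim Q(k)\le4|\eta||\xi+\eta|$, which gives $|\eta|\gtrsim d_*$. It follows that $\sigma\lesssim d_*/|\eta|$ and
$$\sigma\,|\eta|^{\frac12}|\xi+\eta|^{\frac12}\lesssim d_*(\Lambda/|\eta|)^{\frac12}\lesssim(d_*\Lambda)^{\frac12}=\kappa .$$
The left side is the weight that appears when the slices are rewritten as normalized functions in $L^2(\varsigma)$.

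On $M\sim2^i$, the quantity $Q(k+\theta)$ lies in an interval of length $O(2^i\kappa^{4/3})$. By Cauchy-Schwarz in $(\tau,\xi)$, \eqref{w} and Lemma \ref{res}, the contribution is
$$\lesssim\sum_{i\ge0}\kappa\cdot\kappa^{-\beta}2^{(\beta-1)i}\cdot\kappa^{-1}(2^i\kappa^{\frac43})^{\frac14}\lesssim\kappa^{\frac13-\beta}.$$
This proves \eqref{tri}.
\end{proof}

\subsection*{Step 6: Conclusion}
We estimate the error terms in \eqref{sys} on $I$. Recall that $L^{3/2}L^2\subset X^{0,-\beta}\subset X^{0,-\beta'}$.

\emph{The term $Z^\mu\partial_\mu u$.} Take the extension \eqref{ext}. Let $\Phi'$ have Fourier transform $1_{|\tau|>2\jb\xi}(i\tau)^{-1}(\partial_tu-p)^\wedge$, and put $\Phi=u-\Phi'$. On $|\tau|>2\jb\xi$ we have $i\tau\widehat\Phi=\widehat p$. Therefore
$$\|\partial\Phi\|_{X^{0,b}}+\|\partial\Phi'\|_{L^2H^1}\lesssim\|(u,p)\|_S .$$
We apply Proposition \ref{null} to $\Phi$. For $\Phi'$ we use $\|Z^\sharp_\mu\|_{L^\infty L^{2+\eps}}\la\kappa^{-1/2}\|Z^\sharp\|_Y$ and the Sobolev embedding. Hence
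\begin{equation}\label{E1}
\|Z^{\sharp\mu}\partial_\mu u\|_{X^{0,-\beta}(I)}\la\kappa^{-\frac16}\|Z^\sharp\|_Y\|(u,p)\|_S .
\end{equation}
By Lemma \ref{heavy}, $\|Z^\flat\cdot\nabla u\|_{L^2L^2}\la\kappa^{-1/4}\Gamma^C$.

\emph{The term $Z^\mu Z_\mu u$.} Define $\Psi$ by $\widehat\Psi=\sum_\pm1_{M\le\Lambda/2}(i\tau)^{-1}\widehat z_\pm$. By \eqref{w},
$$\|\partial\Psi\|_{X^{0,\beta}}+\kappa^\beta\|\partial\Psi\|_{L^\infty L^2}\lesssim\|Z^\sharp\|_Y .$$
The Fourier transform of $\sum_\pm(z_\pm,\mp i\mathcal Rz_\pm)-\partial\Psi$ is $O(\sum_\pm M\Lambda^{-1}|\widehat z_\pm|)$. So \eqref{Str1}, \eqref{Str2} and Lemma \ref{heavy} give $\|Z_\mu-\partial_\mu\Psi\|_{L^2L^\infty}\la\kappa^{1/4}\Gamma^C$. Write
$$Z^\mu Z_\mu=Z^{\sharp\mu}\partial_\mu\Psi+Z^{\flat\mu}\partial_\mu\Psi+Z^\mu(Z_\mu-\partial_\mu\Psi).$$
After multiplication by $u$, the last two terms are $\la\kappa^{-1/4}\Gamma^C$ in $L^{3/2}L^2$. Proposition \ref{null} and the dual of the first estimate in \eqref{prod} give
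\begin{equation}\label{E2}
\|uZ^{\sharp\mu}\partial_\mu\Psi\|_{X^{0,-\beta'}}\la\kappa^{-\frac16}\|Z^\sharp\|_Y^2\|(u,p)\|_S .
\end{equation}

\emph{The terms $f_1$ and $f_2$.} We claim that
\begin{equation}\label{E3}
\|f_1\|_{L^4H^1}+\|f_2\|_{L^{3/2}L^2}\la\kappa^{-\frac14}\Gamma^C .
\end{equation}
For the terms containing $\tilde a_\mu$ this follows from \eqref{small}, \eqref{al}, \eqref{aal} and the bound for $c$ in Lemma \ref{heavy}. For $U'(|u|^2)-U'(\rho)$ we use the bound for $q$. For $n(v^2-2\rho)$ and $(1-P)(n\rho)$ we use \eqref{en}. Next,
$$\|n^2\|_{L^4L^2}\le\|n\|_{L^\infty L^2}\|n\|_{L^4L^\infty}\la\kappa^{-\frac14}\Gamma^C .$$
Finally $\|\nabla n\|_{L^2}\lesssim\kappa^{1/2}+m$, so
$$\|(1-P)(\kappa n+2(v^2-\rho)\rho)\|_{L^2}\lesssim\kappa^{\frac32}K^{-1}(1+m)^3 .$$
This proves \eqref{E3}.

We now use the standard estimate $\|1_IG\|_{X^{0,b-1}}\lesssim|I|^{\eps/2}\|G\|_{X^{0,-\beta'}(I)}$. Together with \eqref{data}, \eqref{N} and the bounds just proved, it gives
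$$\|(u,p)\|_S\le C+C|I|^{\frac\eps2}(1+\|(u,p)\|_S)^C,$$
uniformly in $\kappa$. For regular solutions the left side is continuous in $t_1$. Hence $\|(u,p)\|_S\lesssim1$ whenever $|I|\le T_1$, with $T_1>0$ independent of $\kappa$ and $t_0$. The same holds for $(\psi,\pi)$.

After decreasing $T_1$, the difference form of \eqref{N} yields
\begin{equation}\label{diff}
\|(u-\psi,p-\pi)\|_S\lesssim\|(u-\psi,p-\pi)(t_0)\|_{H^1\times L^2}+\mathrm{Err}.
\end{equation}
Here $\mathrm{Err}\la\kappa^{-1/6}$ is the sum of the norms of the error terms estimated above. Put
$$\delta_\kappa=\|\phi_0-\psi_0\|_{H^1}+\|\phi_1-\psi_1\|_{L^2}+\kappa^{-\frac16+C\eps}.$$
We iterate \eqref{diff} over $O(1)$ intervals. With \eqref{data}, \eqref{al} and \eqref{aal} we obtain, on $[0,T]$,
\begin{equation}\label{fin}
\|(u-\psi,p-\pi)\|_{L^\infty(H^1\times L^2)}+\|\tilde a_0-\alpha_0^\infty\|_{L^1\mathcal P}\lesssim\delta_\kappa .
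\end{equation}
By \eqref{Du} and \eqref{small}, the following differences are then successively seen to be $O(\delta_\kappa)$, uniformly in $t$: $\phi-\psi$ in $L^2\cap L^4$, $D_0\phi-\pi$ in $L^2$, $J_0-J_0^\infty$ in $L^{4/3}$, $\tilde a-\alpha^\infty$ in $L^4$, and $D_j\phi-D_j^\infty\psi$ in $L^2$. The same follows in $L^2$ for $N-v^2+|\psi|^2=n+|\psi|^2-\rho$.

It remains to return to the gauge \eqref{gauge}. Since $\partial^\mu h_\mu=0$, the function $\chi$ in \eqref{chi} solves $\Box\chi=\dv\tilde a-\partial_t\tilde a_0$ with $\partial_t\chi(0)=-\tilde a_0(0)-Ph_0(0)$. Therefore
\begin{align*}
\chi(t)={}&\cos(t|\nabla|)\chi_0-\frac{\sin t|\nabla|}{|\nabla|}Ph_0(0)-\int_0^t\frac{\sin s|\nabla|}{|\nabla|}P_1\dv h(0)\,ds\\
&-\int_0^t\cos((t-s)|\nabla|)\tilde a_0(s)\,ds .
\end{align*}
The corresponding function $\chi^\infty$ for CSH is the last term with $\alpha_0^\infty$ in place of $\tilde a_0$. The first three terms are $\la\kappa^{-1/2}$ in $L^\infty$, and so are their first derivatives in $L^2$. By \eqref{fin},
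$$\|\chi-\chi^\infty\|_{L^\infty}+\|\nabla(\chi-\chi^\infty)\|_{L^2}+\|\partial_t\chi+\tilde a_0-\partial_t\chi^\infty-\alpha_0^\infty\|_{L^2}\lesssim\delta_\kappa .$$
The Higgs fields and their covariant derivatives are multiplied by $e^{i\chi}$ and $e^{i\chi^\infty}$. The potentials become \eqref{chi} and $\alpha_\mu^\infty+\partial_\mu\chi^\infty$. This proves Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2} and Corollary \ref{C1}}
\begin{proof}[Proof of Theorem \ref{T2}]
Put $\ell=\kappa^{2/3}$ and
$$\mathcal Q=(\ell^2,0)+[-2\ell,2\ell]^2,\qquad\mathcal G=\{\eta\in[-\ell,\ell]^2:\big||\eta|+\eta_1-\ell/2\big|\le1\}.$$
The set $\mathcal G$ is a neighbourhood of an arc of a parabola and has area $\sim\ell$. Define real functions $\varphi_1,\varphi_2$, with $L^2$ norms $\sim1$, by
$$\widehat\varphi_1=\ell^{-1}1_{\mathcal Q\cup-\mathcal Q},\qquad\widehat\varphi_2=\ell^{-\frac12}1_{\mathcal G\cup-\mathcal G}.$$
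Choose $0<\gamma'<\frac1{36}$ with $\frac16+2\gamma'<\gamma$. Put $\delta=\kappa^{-\gamma'}$ and take $\eps\ll\gamma'$. The data are
$$\phi_0=\psi_0=0,\quad\phi_1=\psi_1=\delta\varphi_2,\quad E_0=0,\quad N_0=1,\quad N_1=\delta\kappa^{\frac12}\varphi_1 .$$
Their energy is $O(\delta^2)$. Let
$$u^0=\delta\jb\nabla^{-1}\sin(t\jb\nabla)\varphi_2,\qquad V_\mu^0=\delta\kappa^{-\frac12}\partial_\mu\big(\Lambda^{-1}\sin(t\Lambda)P\varphi_1\big).$$
Let $W$ solve $(\Box+1)W=-2V^{0\mu}\partial_\mu u^0$ with zero data. We first show that for small fixed $T_0\le\min(T,T_1)$,
\begin{equation}\label{low}
\sup_{0\le t\le T_0}\|(W,\partial_tW)\|_{H^1\times L^2}\gtrsim\delta^2\kappa^{-\frac16}.
\end{equation}

Average $e^{-it\jb\nabla}(\partial_tW+i\jb\nabla W)$ over $[0,T_0]$. The real part of the Fourier transform of this average at $\zeta$ is a nonzero constant multiple of
$$\delta^2\kappa^{-\frac12}\sum_{\pm_1,\pm_2}\int_{\xi+\eta=\zeta}\Big(1-\frac{(\pm_1\xi)\cdot(\pm_2\eta)}{\Lambda(\xi)\jb\eta}\Big)\frac{1-\cos T_0\Omega}{T_0\Omega^2}\,\widehat\varphi_1(\xi)\widehat\varphi_2(\eta)\,d\eta,$$
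where $\Omega=\pm_1\Lambda(\xi)\pm_2\jb\eta-\jb\zeta$. All integrands are nonnegative. We keep only the signs $(+,-)$ and $\eta\in\mathcal G$, and we take $\zeta\in(\ell^2,0)+[-\ell,\ell]^2$. Then $\xi\in\mathcal Q$. Since $\kappa^2=\ell^3$,
$$\Lambda(\xi)=\xi_1+\ell/2+O(1),\qquad\jb\zeta=\xi_1+\eta_1+O(1).$$
So $\Omega=\ell/2-|\eta|-\eta_1+O(1)=O(1)$. The first factor of the integrand is $1+\eta_1/|\eta|+o(1)\gtrsim1$. For small $T_0$ the integral is therefore $\gtrsim T_0\ell^{-1/2}$ on a set of area $4\ell^2$. As $\ell^{1/2}=\kappa^{1/3}$, this proves \eqref{low}.

For fixed $\kappa$, $W$ depends continuously on $\varphi_1,\varphi_2\in L^2$. So we may replace these by real functions in $C_0^\infty$ and retain \eqref{low}. By uniqueness $\phi$ and $\psi$ are then real, and all gauge potentials vanish.

We apply Section 2 with $I=[0,T_0]$. Since $v=1$, the terms $\mathcal N_1,\mathcal N_2$ are at least cubic. Therefore $\|(\psi,\pi)\|_S\lesssim\delta$. By \eqref{diff} and $\kappa^{-1/6+C\eps}\le\delta^3$ we also have
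$$\|(u,p)\|_S\lesssim\delta,\qquad\|(u-u^0,p-\partial_tu^0)\|_S\lesssim\delta^3 .$$
In Lemma \ref{heavy} we now have $z_\pm=iPV_{0,\pm}$ and $z'_\pm=z''_\pm=0$. The free part of $Z^\sharp_\mu$ is $iV^0_\mu$, and after a time cutoff its $Y$ norm is $O(\delta)$. Every term in the estimate of the right side of \eqref{V} contains at least two factors from $u,\phi$ and their derivatives. Hence $\|Z^\sharp-iV^0\|_Y\la\delta^2$.

Note that $\kappa^{-1/4}\le\delta^3\kappa^{-1/6}$. By \eqref{E1}--\eqref{E3} and the accompanying bounds in Step 6, the error terms in \eqref{sys} equal $-2V^{0\mu}\partial_\mu u^0$ up to $O(\delta^3\kappa^{-1/6+C\eps})$. In particular $\mathrm{Err}\la\delta^2\kappa^{-1/6}$. By \eqref{diff}, the differences of the terms $\mathcal N_i$ are $\la\delta^4\kappa^{-1/6}$. Using \eqref{Du}, \eqref{small} and \eqref{data}, we arrive at
$$\sup_{t\in I}\|(\phi-\psi-W,\partial_t(\phi-\psi-W))\|_{H^1\times L^2}\la\delta^3\kappa^{-\frac16}.$$
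For $C\eps<\gamma'$ this is negligible compared with \eqref{low}. Since $\kappa^\gamma\delta^2\kappa^{-1/6}\to\infty$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Choose a disc whose domain of dependence contains the compact set, and a real $\zeta\in C_0^\infty$ which equals $1$ near this disc. All given fields below are evaluated at $t=0$.

Put $A'=\nabla^\perp\Delta^{-1}(\zeta^2J_0^\infty)$. There is a real $\theta\in C_0^\infty$ such that $A'=A^\infty+\nabla\theta$ on the disc. As CSH data we take
$$(\psi_0,\psi_1)=\zeta e^{i\theta}(\psi,D_0^\infty\psi).$$
For MCSH we take the same Higgs data, the potential $A'-\kappa^{-1}\zeta E^\perp$, and
$$E_0=\zeta E,\qquad N_0=v^2-|\psi_0|^2+\zeta n,\qquad N_1=\zeta\partial_tN .$$
The Gauss law holds, and the new magnetic field is $\zeta B+(\zeta^2-\zeta)J_0^\infty-\kappa^{-1}\nabla\zeta\cdot E$. So the new energy is bounded uniformly in $\kappa$.

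The normalization \eqref{gauge} is reached with the gauge function $\theta'=\kappa^{-1}\Delta^{-1}\dv(\zeta E^\perp)$. It satisfies $\|\theta'\|_{L^4}+\|\nabla\theta'\|_{L^2}\lesssim\kappa^{-1/2}$. Since $\psi_0,\psi_1\in C_0^\infty$ are fixed, the data $\phi_i=e^{i\theta'}\psi_i$ differ from $(\psi_0,\psi_1)$ by $O(\kappa^{-1/2})$ in $H^1\times L^2$. Theorem \ref{T1} applies to these data.

On the disc the new data are gauge equivalent to the given ones. In Lorenz gauge both systems imply semilinear wave equations, whose smooth solutions are unique in domains of dependence. Hence the gauge invariant quantities of the new and the given solutions agree on the compact set, and the claim follows.
\end{proof}

\end{document}
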